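\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\chim}{\chi_{\mathrm{m}}}
\newcommand{\chio}{\chi_{\mathrm{odd}}}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\val}{val}

\title{The Hadwiger--Nelson problem for algebraic norms}
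\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the chromatic number of strictly convex normed spaces whose unit spheres are given by polynomial equations. The plane with unit circle $x^2+y^2=1+x^2y^2/3$ has chromatic number $4$, and so does almost every algebraic normed plane. For each $d\ge2$, the space with unit sphere $\prod_{i=1}^d(1-|x_i|)=t$ has chromatic number exactly $2^d$ when $t$ is a small rational number with even numerator. The upper bounds come from a $2$-adic valuation, and the lower bound $2^d$ from a spectral argument based on exponential sums along a hyperbola. We also show that Sz\'ekely's conjecture, recently disproved for Euclidean spaces, is true for algebraic norms: in every dimension $d\ge 2$ there is a smooth, positively curved algebraic norm whose measurable chromatic number is larger than its chromatic number.
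\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

In this paper we combine $2$-adic colorings with Fourier analysis on the additive group of rational numbers in order to compute the chromatic numbers of concrete normed spaces, and to compare them with their measurable counterparts.

By a {\bf body} we mean a compact convex set $K=-K\subseteq\RR^d$ with non-empty interior, that is, the unit ball of a norm. Its {\bf unit distance graph} is the Cayley graph $\Cay(\RR^d,\partial K)$, in which $x$ and $y$ are adjacent when $x-y\in\partial K$. We write $\chi(K)$ for the chromatic number of this graph. The {\bf measurable chromatic number} $\chim(K)$ is defined in the same way, except that the color classes have to be Lebesgue measurable.

For the Euclidean disc $D$, finding $\chi(D)$ is the Hadwiger--Nelson problem. The classical bounds are $4\le\chi(D)\le7$. The lower bound was raised to $5$ by de Grey~\cite{dG}, and very recently to $6$ in~\cite{Ope}. Chilakamarri~\cite{Chi} showed that $4\le\chi(K)\le7$ for every planar body, and that $\chi(K)=4$ for parallelograms and hexagons. He also recorded a problem of Robertson~\cite[Problem 5]{Chi}: evaluate $\chi(K)$ for at least one strictly convex $K$. A similar request appears in~\cite[Problem 5.3]{EFI}.

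Alon, Buci\'c and Sauermann~\cite{ABS} answered this by a Baire category argument. They proved that $\chi(K)\le2^d$ for all $K$ outside a meagre set, so that a typical planar body has $\chi(K)=4$. Alon, Buci\'c and Davies~\cite{ABD} lowered the typical bound to $2d$, and thereby obtained exact values in higher dimensions as well. Real analytic examples were then produced in~\cite{Ale}. All these proofs perturb the norm until its unit vectors satisfy very few rational linear relations. They give no information about a norm specified by a polynomial equation, and we know of no strictly convex semialgebraic body whose chromatic number has been determined.

A second line of work goes back to Sz\'ekely~\cite{Sze}, who conjectured that the ordinary and the measurable chromatic numbers of Euclidean spaces can differ. Davies~\cite{Dav2} has shown that they agree in all dimensions $d\ge4$. We refer to~\cite{KKV} for dimension three, and to~\cite{Ope} for a transfer theorem in the plane. These results exploit the arithmetic of the Euclidean sphere, which supplies a great many linear relations among unit vectors. One might therefore expect equality for all curved algebraic unit spheres, with the small chromatic numbers of~\cite{ABS,ABD} being a feature of transcendental norms. Thus the problems of Robertson and Sz\'ekely lead to the following question.

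\begin{question}\label{Q}
Can $\chi(K)$ be determined for a strictly convex body $K\subseteq\RR^d$ whose boundary is algebraic? Must such a body satisfy $\chi(K)=\chim(K)$?
\end{question}

We will show that, in every dimension $d\ge2$, the first answer is yes and the second is no.

\subsection{Notation}
A body $K$ is called {\bf algebraic} if $\partial K$ is a connected component of the real zero set of a polynomial $F$, the gradient of $F$ does not vanish on $\partial K$, and $\partial K$ has positive Gaussian curvature everywhere. We then say that $F$ {\bf defines} $K$. The corresponding norm is strictly convex, and real analytic away from the origin. Limits of bodies are taken in the Hausdorff metric.

We denote by $\chio(K)\ge\chi(K)$ the chromatic number of the graph which joins two points whenever their distance, in the norm with unit ball $K$, is an odd integer. For an even integer $n\ge2$, let $\mathcal P_n$ be the real vector space spanned by the monomials $x_1^{k_1}\cdots x_d^{k_d}$ with all $k_i\le n$ and with $k_1+\dots+k_d$ even. The standard basis of $\RR^d$ is $e_1,\dots,e_d$, and $y_+=\max(y,0)$.

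\subsection{Main results}
We begin in the plane. For $0<\varepsilon<1$ set
\[
E_\varepsilon=\left\{(x,y)\in[-1,1]^2:\ x^2+y^2\le1+\varepsilon x^2y^2\right\}.
\]
This is an algebraic body, bounded by the oval of an Edwards curve, and $E_\varepsilon\to D$ as $\varepsilon\to0$.

\begin{theorem}\label{plane}
If $\varepsilon\in(0,1)$ is a quotient of two odd integers, or is transcendental, then
\[
\chi(E_\varepsilon)=\chio(E_\varepsilon)=4.
\]
On the other hand, $\chim(E_\varepsilon)\ge\chi(D)$ for all sufficiently small $\varepsilon$.
\end{theorem}

Hence there are quartic norms with chromatic number $4$ whose measurable chromatic number is at least $5$ by~\cite{dG}, and at least $6$ by~\cite{Ope}. The statement on odd distances should be compared with the theorem of Davies~\cite{Dav1} that $\chio(D)$ is infinite. The next result shows that among algebraic norms it is the Euclidean one that is exceptional.

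\begin{theorem}[Almost all algebraic norms]\label{generic}
Let $d\ge2$.
\begin{enumerate}
\item If $K$ is defined by a polynomial $F\in\mathcal P_n$ whose coordinates in the monomial basis are algebraically independent over $\QQ$, then $\chio(K)\le2^d$. In particular, when $d=2$, for Lebesgue almost every $F\in\mathcal P_n$ each body defined by $F$ has chromatic number $4$.
\item Every body in $\RR^d$ is a limit of algebraic bodies $K$, defined over $\QQ$, with $\chio(K)\le2^d$.
\end{enumerate}
\end{theorem}

The first part is not vacuous, since every $F\in\mathcal P_n$ close to $x_1^2+\dots+x_d^2-1$ defines a body. In view of the bound $2d$ for typical norms, one may suspect that $2^d$ is wasteful. We show that it is attained. For $0<t<1$ let
\begin{equation}\label{Kt}
K_t=K_t^d=\Big\{x\in(-1,1)^d:\ \prod_{i=1}^d(1-|x_i|)\ge t\Big\}.
\end{equation}
This is a strictly convex body, because $-\log(1-|x|)$ is a strictly convex function on $(-1,1)$.

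\begin{theorem}[An exact value in every dimension]\label{exact}
Let $d\ge2$ and $M=2^{2^{44d}}$. Suppose that $0<t\le2^{-M}$ is a rational number whose numerator, in lowest terms, is even; for instance, $t=2/3^M$. Then
\[
\chi(K_t)=\chio(K_t)=\chi\big(\Cay(\QQ^d,\partial K_t\cap\QQ^d)\big)=2^d.
\]
\end{theorem}

The boundary of $K_t$ is only piecewise algebraic, but an interpolation argument removes this defect.

\begin{corollary}\label{smooth}
For every $d\ge2$ there is an algebraic body $K\subseteq\RR^d$, defined over $\QQ$, with $\chi(K)=2^d$.
\end{corollary}

\begin{remark}
These lower bounds cannot be explained by a clique. By a theorem of Petty~\cite{Pet}, the unit distance graph of a body in $\RR^d$ contains a clique of size $2^d$ only if the body is a parallelepiped. Nor does it suffice that $K_t$ is close to the cube, since by~\cite{ABD} the cube is a limit of bodies with chromatic number at most $2d$. We have made no effort to optimize $M$.
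\end{remark}

Our last theorem answers the second half of Question~\ref{Q} in all dimensions.

\begin{theorem}[Sz\'ekely's conjecture for algebraic norms]\label{gap}
For every $d\ge2$ there is an algebraic body $K\subseteq\RR^d$, defined over $\QQ$, such that
\[
\chi(K)\le2^d<\chim(K).
\]
\end{theorem}

We now outline the proofs. The real and the $2$-adic sizes of the coefficients of a polynomial can be prescribed independently. A hypersurface can therefore be round over $\RR$ and still reduce modulo $2$ to the union of the hyperplanes $x_i=1$, whose Cayley graph is $2^d$-colorable. Coloring real space through an extension of the $2$-adic valuation is an idea of Monsky~\cite{Mon}. Reduction modulo a prime was used for Euclidean distance graphs over $\QQ$ and over number fields by Woodall~\cite{Woo} and Madore~\cite{Mad}.

For the lower bound in Theorem~\ref{exact} we test an independent set against probability measures carried by the unit sphere. This is the spectral method of Bachoc, DeCorte, de Oliveira and Vallentin~\cite{BDOV}. As in Bourgain~\cite{Bou}, and as in the work of Bardestani and Mallahi-Karai~\cite{BMK} on Cayley graphs of polynomial curves, we use measures at many scales, and each frequency is troublesome at only boundedly many of them. Since our colorings are arbitrary, we work with an invariant random coloring and have to deal with discontinuous characters, as is also done in~\cite{Ope}. Our measures near the $i$-th facet of the cube control all frequencies except the $i$-th, so they do not directly give an eigenvalue bound. Instead, they show that an independent set is almost contained in an intersection of $d$ sets, the $i$-th of which varies at small scales only in the direction $e_i$. This product structure allows the vertices of the cube to play the part of the missing clique.

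\section{Colorings from a $2$-adic valuation}

Throughout this section $d\ge2$. Let $\val:\RR\to\RR\cup\{\infty\}$ be a valuation of the field $\RR$ with $\val(2)>0$, and set
\[
\m=\{x\in\RR:\val(x)>0\},\qquad W=\{x\in\RR^d:\ x_i\in1+\m\text{ for some }i\}.
\]
Then $\m$ is an additive group which contains $2$ but not $1$. Consequently $0\notin W$, and $nW\subseteq W$ for every odd integer $n$. In particular $W=-W$.

\begin{remark}\label{choice}
Such valuations exist, and we may require any given algebraically independent real numbers $y_1,\dots,y_r$ to lie in $\m$. Indeed, if $v_2$ is the $2$-adic valuation of $\QQ$, then
\[
\val\Big(\sum_\beta c_\beta y^\beta\Big)=\min_\beta\big(v_2(c_\beta)+\beta_1+\dots+\beta_r\big)
\]
defines a valuation of $\QQ(y_1,\dots,y_r)$, and a real-valued valuation extends to every extension field.
\end{remark}

\begin{lemma}\label{color}
If $K$ is a body with $\partial K\subseteq W$, then $\chio(K)\le2^d$.
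\end{lemma}

\begin{proof}
The class of $1$ has order two in $\RR/\m$. Choosing one element from each coset of the subgroup it generates, we obtain a map $c:\RR\to\{0,1\}$ with $c(x)\ne c(y)$ whenever $x-y\in1+\m$. Then $x\mapsto(c(x_1),\dots,c(x_d))$ is a proper coloring of $\Cay(\RR^d,W)$, and $W$ contains $n\,\partial K$ for all odd $n$.
\end{proof}

Two real polynomials are called {\bf congruent} if all coefficients of their difference lie in $\m$.

\begin{lemma}\label{reduction}
Let $F\in\RR[x_1,\dots,x_d]$ have degree at most $n$ in each variable, and suppose that $F$ is congruent to $\prod_i(x_i-1)^n$. Then every real zero of $F$ belongs to $W$.
\end{lemma}

\begin{proof}
Let $x\notin W$ and put $\gamma_i=\min(0,\val(x_i))$. We have $\val(x_i-1)=\gamma_i$. This is the ultrametric equality if $\val(x_i)<0$, and it follows from $x_i-1\notin\m$ otherwise. Thus $\prod_i(x_i-1)^n$ has valuation $n\sum_i\gamma_i$. Every monomial of degree at most $n$ in each variable has valuation at least $n\sum_i\gamma_i$ at $x$. Hence $F(x)-\prod_i(x_i-1)^n$ has valuation greater than $n\sum_i\gamma_i$, and so $F(x)\ne0$.
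\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{plane}]
On the open square $|x|,|y|<\varepsilon^{-1/2}$, the inequality defining $E_\varepsilon$ is equivalent to
\[
(1-\varepsilon x^2)(1-\varepsilon y^2)\ge1-\varepsilon,
\]
which forces $|x|,|y|\le1$. The function $-\log(1-\varepsilon x^2)-\log(1-\varepsilon y^2)$ has positive definite Hessian on this square, so $E_\varepsilon$ is an algebraic body. By the hypothesis on $\varepsilon$ and Remark~\ref{choice}, we can choose $\val$ with $1-\varepsilon\in\m$. The boundary of $\sqrt\varepsilon\,E_\varepsilon$ lies in the zero set of $(1-x^2)(1-y^2)-(1-\varepsilon)$, which is congruent to $(x-1)^2(y-1)^2$. Dilating a body does not change its chromatic numbers, so Lemmas~\ref{color} and~\ref{reduction} give $\chio(E_\varepsilon)\le4$. Finally, every planar body has chromatic number at least $4$ by~\cite{Chi}.
\end{proof}

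The hypothesis of Lemma~\ref{reduction} can always be achieved by a perturbation which is small in the real sense and which fixes finitely many given points.

\begin{proposition}\label{perturb}
Let $\ell_k$ be finitely many rational linear forms, let $c_k$ and $\delta$ be positive rational numbers, let $p\ge1$ be an integer, and set
\begin{equation}\label{G}
G(x)=\delta(x_1^2+\dots+x_d^2)+\sum_kc_k\,\ell_k(x)^{2p}.
\end{equation}
Let $S$ be a finite, possibly empty, subset of $\QQ^d\cap W$ on which $G=1$. Then $\{G\le1\}$ is a limit of algebraic bodies $K$, defined over $\QQ$, with $S\subseteq\partial K\subseteq W$.
\end{proposition}

\begin{proof}
Fix an even integer $n\ge\max(2p,2|S|)$. For each $i$, choose rational numbers $a_{i,1},\dots,a_{i,n/2}\in1+\m$ among which are all the coordinates $s_i$, $s\in S$, that lie in $1+\m$. The polynomial
\[
P(x)=\prod_{i=1}^d\prod_{j=1}^{n/2}(x_i^2-a_{i,j}^2)
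\]
vanishes on $S$ and is congruent to $\prod_i(x_i-1)^n$. For large $r$ the same two properties hold for the even polynomial $F_r=P+2^r(G-1)$. By Lemma~\ref{reduction}, the real zeros of $F_r$ lie in $W$.

Let $U$ be an open ball centered at the origin which contains $\{G\le2\}$. We have $2^{-r}F_r\to G-1$ in $C^2(\overline U)$. For large $r$, therefore, $F_r$ has positive definite Hessian on $\overline U$, is positive on $\partial U$, and is negative at the origin. It follows that $\{x\in U:F_r(x)\le0\}$ is an algebraic body with boundary $U\cap\{F_r=0\}$, and that these bodies converge to $\{G\le1\}$.
\end{proof}

\begin{corollary}\label{dense}
Every body is a limit of algebraic bodies $K$, defined over $\QQ$, with $\partial K\subseteq W$.
\end{corollary}

\begin{proof}
Every body is a limit of polytopes $\{\max_k|\ell_k|\le1\}$ with rational $\ell_k$. Such a polytope is the limit of the bodies $\{G\le1\}$ with $c_k=1$, as $p\to\infty$ and $\delta\to0$. Now take $S=\emptyset$ in Proposition~\ref{perturb}.
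\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
The polynomial $P=\prod_i(x_i^2-1)^{n/2}$ belongs to $\mathcal P_n$ and has integer coefficients. Hence the coordinates of $F-P$ are algebraically independent, and by Remark~\ref{choice} we may assume that they lie in $\m$. Then $F$ is congruent to $P$, and so to $\prod_i(x_i-1)^n$. The first part follows from Lemmas~\ref{color} and~\ref{reduction}, together with the planar lower bound of~\cite{Chi}. The second part follows from Corollary~\ref{dense} and Lemma~\ref{color}.
\end{proof}

\section{Exponential sums along a hyperbola}

In this section a {\bf character} is a homomorphism from $(\QQ,+)$ to the unit circle. No continuity is assumed.

\begin{definition}
The {\bf frequency} of a character $\psi$ is
\[
\omega(\psi)=\sup_{h\in\QQ\setminus\{0\}}\frac{|\psi(h)-1|}{|h|}\in[0,\infty].
\]
\end{definition}

For a non-zero rational number $r$, the character $x\mapsto\psi(rx)$ has frequency $|r|\,\omega(\psi)$. Below, $q$ always tends to infinity through the sequence of factorials, and $\EE$ denotes the average over a finite set of integers.

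\begin{lemma}\label{linear}
Let $a<b$ be integers and let $\psi$ be a non-trivial character. Then
\[
\limsup_{q\to\infty}\big|\EE_{qa\le m<qb}\,\psi(m/q)\big|\le\frac{2}{(b-a)\,\omega(\psi)}.
\]
\end{lemma}

\begin{proof}
Call the average $I_q$, and let $h\ne0$ be rational. For large $q$ the number $qh$ is an integer, and shifting $m$ by $qh$ gives $|\psi(h)-1|\,|I_q|\le2|h|/(b-a)$. Divide by $|h|$, let $q\to\infty$, and take the supremum over $h$.
\end{proof}

For an integer $N\ge4$, let $\nu_{N,q}$ be the distribution of
\[
s=\frac{m}{qn},\qquad q(N^2-N)\le m<qN^2,\qquad N^2\le n<N^2+N,
\]
where the integers $m$ and $n$ are uniform and independent. This is a finitely supported probability measure on $\QQ\cap(1-2/N,1)$. It is essential that the next estimate is uniform in the second character.

\begin{proposition}\label{hyperbola}
If $\omega(\psi)\ge N^6$, then
\[
\limsup_{q\to\infty}\ \sup_{\psi'}\Big|\int\psi(s)\,\psi'(1/s)\,d\nu_{N,q}(s)\Big|\le3N^{-1/4},
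\]
where the supremum is over all characters $\psi'$.
\end{proposition}

\begin{proof}
Denote the integral by $I$. For fixed $m$, put $b_n=\psi(m/(qn))$ and $z=\psi'(q/m)$, so that $\psi'(1/s)=z^n$. The sum $n_1+n_2$ takes fewer than $2N$ values, and the Cauchy--Schwarz inequality gives
\[
\Big|\sum_nb_nz^n\Big|^4=\Big|\sum_kz^k\sum_{n_1+n_2=k}b_{n_1}b_{n_2}\Big|^2\le2N\sum_{n_1+n_2=n_3+n_4}b_{n_1}b_{n_2}\overline{b_{n_3}b_{n_4}}.
\]
Averaging over $m$ and using H\"older's inequality, we obtain
\begin{equation}\label{fourth}
|I|^4\le\frac2{N^3}\sum_{n_1+n_2=n_3+n_4}\big|\EE_m\,\psi(rm/q)\big|,\qquad r=\frac1{n_1}+\frac1{n_2}-\frac1{n_3}-\frac1{n_4}.
\end{equation}
The right hand side does not involve $\psi'$. For the quadruples in this sum,
\[
r=\frac{(n_1+n_2)(n_3n_4-n_1n_2)}{n_1n_2n_3n_4}.
\]
Hence $r=0$ only when $\{n_1,n_2\}=\{n_3,n_4\}$, which accounts for at most $2N^2$ terms. There are at most $N^3$ other terms, and for each of them $|r|\ge2N^2/(2N^2)^4=1/(8N^6)$. By Lemma~\ref{linear}, the upper limit of such a term is at most $2/(N|r|\,\omega(\psi))\le16/N$. The upper limit of the right hand side of~\eqref{fourth} is therefore at most $36/N$, and $36^{1/4}<3$.
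\end{proof}

\section{A substitute for the missing clique}

Suppose that $\QQ^d$ acts on a probability space $(X,\PP)$ by measure preserving transformations. We write $T_v$ both for the transformation attached to $v\in\QQ^d$ and for the operator $f\mapsto f\circ T_v$. For a finitely supported probability measure $\mu$ on $\QQ^d$, we set $T_\mu=\int T_v\,d\mu(v)$.

If $A\subseteq X$ is disjoint from $T_vA$ for all rational $v$ on the boundary of the cube $[-1,1]^d$, then clearly $\sum_{b\in\{0,1\}^d}T_b\one_A\le1$. We will show that, after a slight smoothing, this inequality almost survives when the cube is replaced by $K_t$. When $\theta$ is the reciprocal of an integer greater than one, set
\begin{equation}\label{parameters}
\eta=\theta^3,\qquad L=d\eta^{-2},\qquad t_0(d,\theta)=\eta^{\,d\cdot14^L}.
\end{equation}

\begin{theorem}\label{clique}
Let $d\ge1$, and let $0<t\le t_0(d,\theta)$ be rational. Suppose that $A\subseteq X$ is measurable and that $\PP(A\cap T_vA)=0$ for all $v\in\partial K^d_t\cap\QQ^d$. Then there is a finitely supported probability measure $\Lambda$ on $\QQ^d\cap[0,\theta]^d$ such that
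\begin{equation}\label{virtual}
\int_X\Big(\sum_{b\in\{0,1\}^d}T_bT_\Lambda\one_A-1\Big)_+d\PP\le5d^2\,8^d\,\theta.
\end{equation}
\end{theorem}

The proof occupies the next three subsections. Integrals without a specified measure are taken over $(X,\PP)$.

\subsection{Choice of a scale}
Put $f=\one_A$. By the spectral theorem there is a projection valued measure $\Pi$ on the compact dual of the discrete group $\QQ^d$ such that $T_v=\int\psi(v)\,d\Pi(\psi)$. The measure $\sigma=\langle\Pi(\cdot)f,f\rangle$ has total mass at most one. We write $\widehat\mu(\psi)=\int\psi\,d\mu$. For a character $\psi$ of $\QQ^d$, let $\omega_j(\psi)$ be the frequency of $\psi_j(x)=\psi(xe_j)$. This is a Borel function of $\psi$, being a countable supremum of continuous functions.

For $0\le l<L$ let $N_l=\eta^{-4\cdot14^l}$. The intervals $(N_l^{1/2},N_l^7]$ are pairwise disjoint, so each $\psi$ belongs to at most $d$ of the sets
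\[
B_l=\{\psi:\ N_l^{1/2}<\omega_j(\psi)\le N_l^7\text{ for some }j\}.
\]
We can thus fix $l$ with $\sigma(B_l)\le d/L=\eta^2$. Write $N=N_l$ and $B=B_l$. From~\eqref{parameters} we have
\begin{equation}\label{sizes}
N^{-1/4}\le\eta,\qquad t\le N^{-2d}.
\end{equation}
For $1\le i\le d$ define
\[
Z_i=\{\psi:\ \omega_j(\psi)\le N^{1/2}\text{ for all }j\ne i\},\qquad Y_i=\{y\in\QQ^d:\ y_i=0,\ \max_j|y_j|\le2/N\},
\]
and let $f_i=\Pi(Z_i)f$. We will use the following two facts:
\begin{align}
\psi\in Z_i,\ y\in Y_i&\quad\Longrightarrow\quad|\psi(y)-1|\le2dN^{-1/2}\le d\eta,\label{low}\\
\psi\notin Z_i\cup B&\quad\Longrightarrow\quad\omega_j(\psi)>N^7\text{ for some }j\ne i.\label{high}
\end{align}

The function $f_i$ need not be non-negative, so we approximate it by an average of translates of $f$. Let $\kappa_{i,q}$ be the uniform measure on the set of $y\in Y_i$ with $y_j\in\{m/(qN):0\le m<q\}$ for all $j\ne i$. By~\eqref{low} we have $|\widehat\kappa_{i,q}-1|\le d\eta$ on $Z_i$. By~\eqref{high} and Lemma~\ref{linear} we have $\limsup_q|\widehat\kappa_{i,q}|\le2N^{-6}\le\eta$ outside $Z_i\cup B$. Fatou's lemma for bounded functions now gives
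\[
\limsup_{q\to\infty}\|T_{\kappa_{i,q}}f-f_i\|_2^2\le d^2\eta^2+\sigma(B)<4d^2\eta^2.
\]
Fix a large $q$, and put $\kappa_i=\kappa_{i,q}$ and $h_i=T_{\kappa_i}f$. Then $0\le h_i\le1$ and, using~\eqref{low} once more,
\begin{equation}\label{h}
\|h_i-f_i\|_2\le2d\eta,\qquad\|T_yh_i-h_i\|_2\le5d\eta\quad(y\in Y_i).
\end{equation}

\subsection{Unit vectors near a facet of the cube}

\begin{lemma}\label{edge}
Let $w\in\{-1,0,1\}^d$ and $w_i=1$. Then there are $y\in Y_i$ and a rational number $0<\tau\le N^{-2}$ such that $v=w+y-\tau e_i$ satisfies $\int h_i\,T_vh_i\le8d\eta$.
\end{lemma}

\begin{proof}
Let $s_j$, $j\ne i$, be independent random variables with distribution $\nu_{N,q}$. For $j\ne i$ put
\[
v_j=\begin{cases}1-s_j&\text{if }w_j=0,\\ w_j(1-s_j/N)&\text{if }w_j=\pm1,\end{cases}
\]
and then set
\[
\tau=t\prod_{j\ne i}(1-|v_j|)^{-1},\qquad v_i=1-\tau.
\]
Each number $1-|v_j|$, $j\neq i$, equals $s_j$ or $s_j/N$, so~\eqref{sizes} gives $0<\tau\le t(2N)^{d-1}\le N^{-2}$. Thus $v$ is a rational point of $\partial K_t$ of the required form. Let $\mu_q$ be its distribution.

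Take $\psi\notin Z_i\cup B$ and choose $j$ as in~\eqref{high}. When all variables except $s_j$ are fixed, we have $\tau=c/s_j$ with $c$ rational. Then $\psi(v)$ is a constant of modulus one times
\[
\psi_j(-s_j)\,\psi_i(-c/s_j)\qquad\text{or}\qquad\psi_j(-w_js_j/N)\,\psi_i(-c/s_j).
\]
In both cases the first factor is a character of frequency at least $N^6$ which does not depend on the fixed variables. Proposition~\ref{hyperbola} and~\eqref{sizes} yield $\limsup_q|\widehat\mu_q(\psi)|\le3\eta$.

By the hypothesis on $A$ we have $\int\widehat\mu_q\,d\sigma=\langle T_{\mu_q}f,f\rangle=0$. Therefore
\[
\limsup_{q\to\infty}|\langle T_{\mu_q}f_i,f_i\rangle|=\limsup_{q\to\infty}\Big|\int_{Z_i^c}\widehat\mu_q\,d\sigma\Big|\le3\eta+\eta^2<4\eta.
\]
Together with~\eqref{h}, this gives $\langle T_{\mu_q}h_i,h_i\rangle\le4\eta+4d\eta\le8d\eta$ for large $q$. Some $v$ in the support of $\mu_q$ then has the desired property.
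\end{proof}

We fix one such vector $v$, with its $y$ and $\tau$, for each pair $(i,w)$.

\subsection{The product structure}
Set $g_i=\min(1,h_i/\theta)$. Since $\eta=\theta^3$, it follows from~\eqref{h} and Lemma~\ref{edge} that
\begin{equation}\label{g}
\|T_yg_i-g_i\|_1\le5d\theta\quad(y\in Y_i),\qquad\int(g_i+T_vg_i-1)_+\le\int g_i\,T_vg_i\le8d\theta,
\end{equation}
where $v$ is the vector attached to any pair $(i,w)$. Moreover $g_i$ is close to $1$ on most of $A$. Indeed, $h_i(1-g_i)\le\theta$ pointwise, and so
\begin{equation}\label{cover}
\int f(1-g_i)=\int\Big(\int T_yf\,(1-T_yg_i)\Big)d\kappa_i(y)\le\int h_i(1-g_i)+5d\theta\le6d\theta.
\end{equation}

Choose a positive integer $q'$ such that $q'N\tau$ is an integer for each of the finitely many numbers $\tau$ fixed above. Let $\lambda$ be the uniform measure on $\{m/(q'N):0\le m<q'\}$, and let $\Lambda=\lambda^{\otimes d}$, which is supported in $[0,\theta]^d$. Define
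\[
a_i=\int T_{xe_i}g_i\,d\lambda(x),\qquad\text{so that}\qquad0\le a_i\le1.
\]
We apply $T_\Lambda$ to the pointwise inequality $f\le\prod_ig_i+\sum_if(1-g_i)$. If $x$ is in the support of $\Lambda$, then $x-x_ie_i\in Y_i$. By~\eqref{g}, replacing $\prod_iT_xg_i$ with $\prod_iT_{x_ie_i}g_i$ causes an error of at most $5d^2\theta$ in $L^1$. Since $\Lambda$ is a product measure, the average of the latter product is $\prod_ia_i$. In view of~\eqref{cover}, we arrive at
\begin{equation}\label{product}
\int\Big(T_\Lambda f-\prod_{i=1}^da_i\Big)_+\le11d^2\theta.
\end{equation}

Now let $w\in\{-1,0,1\}^d$ with $w_i=1$, and let $v=w+y-\tau e_i$ be the corresponding vector. Averaging~\eqref{g} with respect to $\lambda$ and using convexity, we find that $\|T_ya_i-a_i\|_1\le5d\theta$ and $\int(a_i+T_va_i-1)_+\le8d\theta$. By the choice of $q'$ we also have $\|T_{-\tau e_i}a_i-a_i\|_\infty\le N\tau\le\theta$. Hence
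\begin{equation}\label{flat}
\int(a_i+T_wa_i-1)_+\le14d\theta.
\end{equation}
Note that the curvature of $K_t$ has disappeared from this inequality. For $k\in\{0,1\}$ put
\[
M_{i,k}=\max\{T_ba_i:\ b\in\{0,1\}^d,\ b_i=k\},\qquad\Delta_i=(M_{i,0}+M_{i,1}-1)_+\in[0,1].
\]
There are $4^{d-1}$ pairs $b,b'\in\{0,1\}^d$ with $b_i=0$ and $b'_i=1$, and~\eqref{flat} applies to each difference $w=b'-b$. Thus $\int\Delta_i\le14d\,4^{d-1}\theta$. Pointwise we have
\[
\sum_{b\in\{0,1\}^d}\ \prod_{i=1}^dT_ba_i\le\prod_{i=1}^d(M_{i,0}+M_{i,1})\le\prod_{i=1}^d(1+\Delta_i)\le1+2^{d-1}\sum_{i=1}^d\Delta_i.
\]
Combining this with~\eqref{product}, we see that the left hand side of~\eqref{virtual} is at most
\[
(11\cdot2^d+14\cdot8^{d-1})\,d^2\theta\le5d^2\,8^d\,\theta.
\]
This proves Theorem~\ref{clique}.\qed

\subsection{Exact values}

\begin{proof}[Proof of Theorem~\ref{exact}]
We have $t\in\m$. If $x\in\partial K_t$, then one of the factors $1-|x_i|$ of $t$ has positive valuation, so $x\in W$. By Lemma~\ref{color}, $\chio(K_t)\le2^d$.

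Suppose that $\Cay(\QQ^d,\partial K_t\cap\QQ^d)$ has a proper coloring with $k=2^d-1$ colors. The set $X$ of all such colorings is a non-empty compact subset of $\{1,\dots,k\}^{\QQ^d}$, on which the abelian group $\QQ^d$ acts by translations. By the Markov--Kakutani theorem, $X$ carries an invariant Borel probability measure $\PP$. For some color, the set $A$ of colorings which assign this color to the origin has $\PP(A)\ge1/k$. Clearly $A\cap T_vA=\emptyset$ for all $v\in\partial K_t\cap\QQ^d$.

Take $\theta=2^{-7d}$. Then $L=d\,2^{42d}$, and
\[
-\log_2t_0(d,\theta)=21d^2\,14^L\le16^L\le M.
\]
So Theorem~\ref{clique} applies, and~\eqref{virtual} gives
\[
\frac1{2^d-1}\le2^d\,\PP(A)-1\le5d^2\,2^{-4d}\le2^{-d}.
\]
This contradiction shows that $2^d$ colors are needed already for the rational points.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{smooth}]
Let $t$ be as in Theorem~\ref{exact}. By the theorem of de Bruijn and Erd\H{o}s~\cite{dBE}, a graph is $k$-colorable as soon as all its finite subgraphs are. Hence there is a finite set $S\subseteq\partial K_t\cap\QQ^d\subseteq W$, containing no two opposite vectors, such that $\Cay(\QQ^d,S\cup-S)$ has chromatic number $2^d$.

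Since $K_t$ is strictly convex, for each $s\in S$ there is a linear form $\ell_s$ with $\ell_s(s)=1$ and $|\ell_s(s')|<1$ for all $s'\in S\setminus\{s\}$. After a small perturbation and a normalization, we may assume that $\ell_s$ is rational. Put $\delta=1/(2d)$, and consider the linear system
\[
\sum_{s\in S}c_s\,\ell_s(s')^{2p}=1-\delta\sum_{i=1}^d(s_i')^2\qquad(s'\in S).
\]
Its matrix tends to the identity as $p\to\infty$, and its right hand sides lie in $[1/2,1]$. For large $p$ it therefore has a solution in positive rational numbers $c_s$. The corresponding polynomial~\eqref{G} equals $1$ on $S$, and Proposition~\ref{perturb} provides an algebraic body $K$ with $S\subseteq\partial K\subseteq W$. The first inclusion gives $\chi(K)\ge2^d$ and the second gives $\chi(K)\le2^d$.
\end{proof}

\section{Measurable colorings and limits of norms}

Let $d\ge2$, fix $R>2$, and equip $\TT=(\RR/R\ZZ)^d$ with its Haar probability measure $|\cdot|$. A measurable set $A\subseteq\TT$ is called {\bf $K$-independent} if $|A\cap(A+u)|=0$ for all $u\in\partial K$. Let $\alpha(K)$ be the supremum of the measures of such sets. If $K\subseteq[-2,2]^d$, then the intersections of the classes of a measurable proper coloring with the box $(0,R-2)^d$ project to $K$-independent subsets of $\TT$. In particular,
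\begin{equation}\label{box}
\chim(K)\,\alpha(K)\ge(1-2/R)^d.
\end{equation}

Unlike arbitrary independent sets, measurable ones pass to the limit along the curved part of the unit sphere. The underlying principle, that Fourier decay makes the fine structure of a set irrelevant, is familiar from~\cite{Bou,Kol,Buk}. We need a version in which the norm varies.

\begin{lemma}\label{limit}
Let $K^{(n)}\to K$ be bodies, let $A_n$ be $K^{(n)}$-independent, and suppose that $\one_{A_n}\to f$ weakly in $L^2(\TT)$. Let $V$ be a relatively open subset of $\partial K$ which meets every hyperplane in a set of surface measure zero. Then $\int_\TT f(x)f(x+u)\,dx=0$ for all $u$ in the closure of $V$.
\end{lemma}

\begin{proof}
The integral is a continuous non-negative function of $u$, so we may assume that $u\in V$. Choose orthonormal coordinates whose last axis points along $u$. Over a neighborhood of a small closed cube $Q\subseteq\RR^{d-1}$ centered at the origin, the upper boundaries of $K$ and of $K^{(n)}$, for large $n$, are the graphs of concave functions $\varphi$ and $\varphi_n$, and $\varphi_n\to\varphi$ uniformly. We may assume that the graph of $\varphi$ over $Q$ lies in $V$. Let $\mu$ and $\mu_n$ be the lifts of the Lebesgue measure on $Q$ to these graphs. We claim that
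\begin{equation}\label{decay}
\widehat\mu_n(\xi):=\int e^{2\pi i\,\xi\cdot v}\,d\mu_n(v)\longrightarrow0\qquad\text{as }\min(n,\|\xi\|)\to\infty.
\end{equation}

It suffices to check this along a subsequence on which $\|\xi_n\|\to\infty$ and $\zeta_n=\xi_n/\|\xi_n\|$ converges to a unit vector $\zeta$. Put $\Phi_n(y)=\zeta_n\cdot(y,\varphi_n(y))$ and $\Phi(y)=\zeta\cdot(y,\varphi(y))$. The function $\Phi$ is convex or concave, so it is constant on the set of its critical points. By the hypothesis on $V$, this set has measure zero. Hence at almost every $y_0\in Q$ the function $\varphi$ is differentiable and $\partial_j\Phi(y_0)\ne0$ for some $j$. The supergradients of $\varphi_n$ at $y$ tend to $\nabla\varphi(y_0)$ as $n\to\infty$ and $y\to y_0$; see~\cite[Theorem 24.5]{Roc}. So on a neighborhood of $y_0$, and for large $n$, the right derivative $\partial_j\Phi_n$ has constant sign, is bounded away from zero uniformly in $n$, and is monotone in $y_j$. By van der Corput's first derivative test, the integral of $\exp(2\pi i\|\xi_n\|\Phi_n)$ over any axis-parallel cube in this neighborhood tends to zero. By Vitali's covering theorem, finitely many disjoint cubes of this kind fill $Q$ up to a set of arbitrarily small measure. This proves~\eqref{decay}.

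Since $A_n$ is $K^{(n)}$-independent, Parseval's identity gives
\[
0=\int|A_n\cap(A_n+v)|\,d\mu_n(v)=\sum_{\xi\in R^{-1}\ZZ^d}|\widehat{\one_{A_n}}(\xi)|^2\,\widehat\mu_n(\xi).
\]
Each term converges as $n\to\infty$, and by~\eqref{decay} the tails of the series are uniformly small for large $n$. Therefore
\[
0=\sum_\xi|\widehat f(\xi)|^2\,\widehat\mu(\xi)=\int\!\!\int_\TT f(x)f(x+v)\,dx\,d\mu(v).
\]
The inner integral must then vanish on the support of $\mu$, which contains $u$.
\end{proof}

When $K$ is strictly convex we can take $V=\partial K$. The set $\{f>0\}$ is then $K$-independent, and its measure is at least $\int f=\lim|A_n|$. By weak compactness we conclude that
\begin{equation}\label{usc}
\limsup_{K'\to K}\alpha(K')\le\alpha(K)\qquad\text{for every strictly convex body }K.
\end{equation}

\begin{proof}[Proof of the second assertion of Theorem~\ref{plane}]
By~\cite{dBE} there is a finite Euclidean unit distance graph $H$ in the plane with chromatic number $\chi(D)$. Translate $H$ and choose $R$ so that $p+(0,1)^2\subseteq(0,R-2)^2$ for every vertex $p$. Suppose that $\varepsilon_n\to0$ and that each $E_{\varepsilon_n}$ admits a measurable proper coloring with $k=\chi(D)-1$ colors. Restrict the color classes to $(0,R-2)^2$. Along a subsequence, their indicator functions converge weakly to non-negative functions $f_1,\dots,f_k$ whose sum is $1$ on this box. By Lemma~\ref{limit}, for almost every $x\in(0,1)^2$ we have $f_c(x+p)f_c(x+p')=0$ for all colors $c$ and all edges $pp'$ of $H$, while $\sum_cf_c(x+p)=1$ for all vertices $p$. Fix such an $x$, and assign to $p$ a color $c$ with $f_c(x+p)>0$. This is a proper $k$-coloring of $H$, which is impossible.
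\end{proof}

For Theorem~\ref{gap} we need the following result of Ambrus, Csisz\'arik, Matolcsi, Varga and Zs\'amboki~\cite{ACMVZ}.

\begin{theorem}\label{ambrus}
A measurable subset of $\RR^2$ which contains no two points at Euclidean distance $1$ has upper density at most $0.247$.
\end{theorem}

Write the points of $\RR^d$ as $(z,x)$ with $z\in\RR^2$ and $x\in\RR^{d-2}$. For $0<t<1$, consider the strictly convex body
\[
C_t=\Big\{(z,x):\ \|z\|<1,\ x\in(-1,1)^{d-2},\ (1-\|z\|^2)\prod_{i=1}^{d-2}(1-|x_i|)\ge t\Big\},
\]
where $\|z\|$ is the Euclidean norm. As $t\to0$, these bodies converge to $C=D\times[-1,1]^{d-2}$.

\begin{proposition}\label{sparse}
For every fixed $R$ we have $\inf_t\alpha(C_t)\le0.988\cdot2^{-d}$.
\end{proposition}

\begin{proof}
For $n\ge2$ let $t_n=t_0(d-2,1/n)$ if $d\ge3$, and let $t_n=1/n$ if $d=2$. Choose $C_{t_n}$-independent sets $A_n$ with $|A_n|\ge\alpha(C_{t_n})-1/n$. Along a subsequence, $\one_{A_n}$ converges weakly to a function $f$ with $0\le f\le1$. It is enough to show that $\int f\le0.988\cdot2^{-d}$. Set
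\[
g(z,x)=\sum_{b\in\{0,1\}^{d-2}}f(z,x+b).
\]

We first show that $g\le1$ almost everywhere. This is clear if $d=2$. If $d\ge3$, let $\QQ^{d-2}$ act on $\TT$ by translating the variable $x$. Since $\{0\}\times\partial K_{t_n}^{d-2}\subseteq\partial C_{t_n}$, Theorem~\ref{clique} provides measures $\Lambda_n$ on $[0,1/n]^{d-2}$ such that $(\sum_bT_bT_{\Lambda_n}\one_{A_n}-1)_+\to0$ in $L^1$. The adjoints of the operators $T_{\Lambda_n}$ converge strongly to the identity on $L^2(\TT)$, so $T_{\Lambda_n}\one_{A_n}\to f$ weakly. Integrating over the set $\{g>1\}$ and passing to the limit, we obtain $\int(g-1)_+=0$.

Next we apply Lemma~\ref{limit} to $V=\partial D\times(-1,1)^{d-2}\subseteq\partial C$. The closure of $V$ contains $(u,b'-b)$ for all $u\in\partial D$ and $b,b'\in\{0,1\}^{d-2}$. Hence the set $Y=\{g>0\}$ satisfies $|Y\cap(Y+(u,0))|=0$ for all $u\in\partial D$. Lift $Y$ to $\RR^d$, and let $Y^*$ be the Borel set of its Lebesgue density points. No two points of $Y^*$ can differ by such a vector $(u,0)$. For each $x$, the slice $\{z:(z,x)\in Y^*\}$ is therefore a periodic planar set avoiding distance $1$. By Theorem~\ref{ambrus} and Fubini's theorem, $|Y|\le0.247$. We conclude that
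\[
2^{d-2}\int f=\int g\le|Y|\le0.247.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
Choose $R$ with $(1-2/R)^d\ge0.99$. By Proposition~\ref{sparse}, there is $t$ with $\alpha(C_t)<0.99\cdot2^{-d}$. By~\eqref{usc}, every body $K$ sufficiently close to $C_t$ satisfies $\alpha(K)<0.99\cdot2^{-d}$, and it is also contained in $[-2,2]^d$. For such a body,~\eqref{box} gives $\chim(K)>2^d$. By Corollary~\ref{dense} we can take $K$ to be algebraic and defined over $\QQ$, with $\partial K\subseteq W$. Then $\chi(K)\le2^d$ by Lemma~\ref{color}.
\end{proof}

\end{document}
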